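\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ch}[1]{\widehat{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Covariant zero-error communication from one orthogonality relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
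\maketitle

\begin{abstract}
Verdon proved two theorems about channels between finite-dimensional $C^*$-algebras which are covariant for a compact quantum group $G$: 1) Such a channel is reversible exactly when its confusability $G$-graph is discrete. 2) For quasitriangular $G$, the encoders of zero-error source-channel coding schemes are exactly the homomorphisms between two confusability $G$-graphs. We give short proofs of both. Discreteness says that two positive operators are orthogonal; this is a quadratic equation for the Choi operator of the channel, and a decoder can be read off from it. The second theorem then follows from cyclicity of the trace. We use no dilations, Kraus operators, quantum functions or 2-categories, and the proofs hold in every rigid $C^*$-tensor category (unitarily braided, for the second theorem).
\end{abstract}

\section{Introduction}

\paragraph{Zero-error communication with symmetry.}
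Whether a message can be sent through a noisy channel with no error at all depends only on which inputs the channel can confuse. This information is recorded by a graph in classical information theory~\cite{Shannon}, and by a noncommutative graph in quantum information theory~\cite{DSW,Stahlke}. Verdon~\cite{Verdon} extended the theory to systems carrying an action of a compact quantum group $G$, where every operation, decoding included, has to be covariant. The main result of that work identifies source-channel coding with graph homomorphism, and its substance is a criterion for a covariant channel to be reversible.

The proof in~\cite{Verdon} takes place in a 2-category of bimodules. It uses a covariant Stinespring theorem, uniqueness of dilations, functoriality of the passage from channels to relations, a characterisation of quantum partial functions and, for the coding theorem, a monoidal structure on the 2-category. Here we show that all of this can be avoided.

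\paragraph{The idea.}
Let $f=(f_{ji})$ be a stochastic matrix, let $h_j=\sum_i f_{ji}$, and let $\Delta^\perp$ be the adjacency matrix of the complete simple graph on the inputs. Then $(f\Delta^\perp)_{ji}=h_j-f_{ji}$. No two inputs are confusable iff $f$ and $f\Delta^\perp$ have disjoint supports, that is, iff
\[
f_{ji}^2=h_jf_{ji}\qquad\text{for all } i,j.
\]
In that case dividing each nonzero row by $h_j$ produces a $0$--$1$ matrix. Its transpose decodes every output which can occur, and on the remaining outputs we guess at random.

Our observation is that this argument survives intact in the covariant quantum setting, once the entries of $f$ are replaced by its Choi operator $\ch f$. The displayed equation becomes $\ch f^{\,2}=(1\otimes H)\ch f$, where $H$ is multiplication by the image of the unit under $f$. The decoder is built from $f$ and a polynomial in $H$, so its covariance needs no separate proof.

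\subsection{Our results}

Let $G$ be an arbitrary compact quantum group. Our systems, channels and graphs are those of~\cite{Verdon}; we recall the definitions below.

\paragraph{Reversibility.} Section~\ref{sec:rev} contains a new proof of~\cite[Thm.~4.4]{Verdon}.
\begin{theorem*}[Thm.~\ref{thm:rev}]
A covariant channel has a covariant channel as a left inverse if and only if its confusability $G$-graph is discrete.
\end{theorem*}

\paragraph{Source-channel coding.} In Section~\ref{sec:scc} we deduce~\cite[Thm.~5.3]{Verdon}.
\begin{theorem*}[Thm.~\ref{thm:scc}]
Let $G$ be quasitriangular, and let $C:S\to O_A\boxtimes O_B$, $N:A\to B$ and $E:O_A\to A$ be covariant channels. Then $E$ is the encoder of a covariant zero-error scheme for sending the source $C$ through $N$ if and only if it is a homomorphism from the confusability $G$-graph of $C$ to that of $N$.
\end{theorem*}

\noindent
The only outside results we use are the textbook properties of standard duals listed in Section~\ref{sec:rep}. The elementary properties of Choi operators are verified in the appendix. We do not revisit the constructions in~\cite{Verdon} of a channel or source with a prescribed graph, on which neither theorem depends.

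\subsection{Related work}

\paragraph{Reversible channels.}
For matrix algebras without symmetry the first theorem is due to Knill and Laflamme~\cite{KL}; see~\cite{BKK} for general algebras and~\cite{NS,LLYL} for further characterisations, including a description of the Choi states of reversible channels. In that setting our quadratic equation is an easy consequence of the known normal form of a reversible channel. What matters here is that it comes directly from the hypothesis on the graph, with no normal form in between. We know of no proof in the generality of compact quantum groups other than Verdon's.

\paragraph{Borrowed ideas.}
Testing reversibility on one entangled input goes back to Schumacher and Nielsen~\cite{SN}. The principle that information can be recovered when distinguishability is preserved is developed in~\cite{BNPV}. Dividing a map by its value on the unit is the construction behind the structure theorem for order zero maps~\cite{WZ}. The decoder we obtain is also familiar: as in~\cite{Verdon}, it is the converse of the underlying relation, completed to a channel, and for matrix algebras its main term is the transpose channel~\cite{Petz,BK}. Our contribution is the short route to it.

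\paragraph{Relations and coding.}
The coding theorem for matrix algebras is Stahlke's~\cite{Stahlke}. The trace duality in Section~\ref{sec:scc} is the one used by Stahlke and by Verdon, applied here to the channels themselves instead of their dilations. The formalism for complete positivity is that of~\cite[Ch.~7]{HV}, and the product of Choi operators is the Schur product used in~\cite{MRV}. Daws~\cite{Daws} has recently given an operator-algebraic account of the functor from completely positive maps to quantum relations, without symmetry.

\section{Background}

\subsection{The category $\Rep(G)$}\label{sec:rep}

Let $\T$ be the category $\Rep(G)$ of finite-dimensional unitary representations of $G$, or any other rigid $C^*$-tensor category with simple unit $\I$. We take $\T$ to be strict. Composition is written as juxtaposition, and identity morphisms as $1$ or $1_X$. We need the following facts~\cite[\S2.2]{NT}.
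\begin{itemize}
\item Each $\End(X)$ is a finite-dimensional $C^*$-algebra. We write $s(x)$ for the support projection of a positive element $x$.
\item Each object has a \emph{standard} dual, unique up to a unitary. Nesting the cups and caps of standard duals gives a standard dual of the tensor product.
\item Closing up $t\in\End(X)$ with a standard cup and cap, on either side, gives the same scalar $\Tr(t)$. This is a faithful positive trace, and $\Tr(ab)=\Tr(ba)$ whenever both composites exist. Closing up only the factor $Y$ of $t\in\End(X\otimes Y)$ gives the \emph{partial trace} $\Tr_Y(t)\in\End(X)$, which satisfies $\Tr(a\Tr_Y(t))=\Tr((a\otimes1_Y)t)$. The same holds for the left factor.
\item The \emph{transpose} $t\mapsto t^*$ with respect to standard duals reverses the order of composites and of tensor products, and commutes with the dagger. It therefore preserves positivity and supports.
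\end{itemize}
We give $\Hom(X,Y)$ the inner product $\ip ab:=\Tr(a^\dagger b)$, and write $a\perp b$ if $\ip ab=0$. By cyclicity of the trace,
\begin{equation}\label{eq:move}
\ip{ca}{b}=\ip{a}{c^\dagger b},\qquad \ip{ac}{b}=\ip{a}{bc^\dagger}.
\end{equation}

\subsection{Systems, channels and Choi operators}

\begin{definition}
A \emph{system} is a nonzero object $A$ with an associative multiplication $m:A\otimes A\to A$ and a unit $u:\I\to A$ such that
\[
(m\otimes1)(1\otimes m^\dagger)=m^\dagger m=(1\otimes m)(m^\dagger\otimes1),\qquad mm^\dagger=1,
\]
and such that the self-duality of $A$ with cup $\eta:=m^\dagger u$ and cap $\eta^\dagger$ is standard. We put $d_A:=u^\dagger u>0$.
\end{definition}

\begin{definition}
The \emph{Choi operator} of a morphism $f:A\to B$ between systems is
\begin{equation}\label{eq:choi}
\ch f:=(1_A\otimes m_B)(1_A\otimes f\otimes1_B)(m_A^\dagger\otimes1_B)\in\End(A\otimes B).
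\end{equation}
We call $f$ \emph{CP} if $\ch f\geq0$, and a \emph{channel} if moreover $u_B^\dagger f=u_A^\dagger$.
\end{definition}

\noindent
These are the definitions of~\cite[\S2.2]{Verdon}. In $\Rep(G)$, a system is a finite-dimensional $G$-$C^*$-algebra with its separable standard functional $u^\dagger$, and a channel is a covariant completely positive map preserving this functional.

For any two systems we write $J:=u_Bu_A^\dagger:A\to B$. Substitution in~\eqref{eq:choi} gives, for $x:\I\to B$,
\begin{equation}\label{eq:examples}
\ch{1_A}=m_A^\dagger m_A,\qquad \ch{xu_A^\dagger}=1_A\otimes m_B(x\otimes1_B),\qquad \ch J=1.
\end{equation}
If $\T$ has a unitary braiding $\sigma$, as $\Rep(G)$ does for quasitriangular $G$, then the \emph{product} $A\boxtimes O$ of two systems is the system on $A\otimes O$ with multiplication $(m_A\otimes m_O)(1\otimes\sigma_{O,A}\otimes1)$ and unit $u_A\otimes u_O$.

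The next lemma is standard, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:choi}
\begin{enumerate}
\item The linear map $f\mapsto\ch f$ is a bijection from $\Hom(A,B)$ onto a unital $*$-subalgebra of $\End(A\otimes B)$, and $\ip{\ch f}{\ch g}=\ip fg$.
\item Composites of CP morphisms are CP. If $f$ is CP then $\ch{f^\dagger}=(\ch f\,)^*$, so $f^\dagger$ is CP.
\item If $\T$ is unitarily braided, tensor products of CP morphisms are CP.
\end{enumerate}
\end{lemma}

\begin{remark}
In~\cite{Verdon} each system is first split as $X\otimes X^*$, and relations are defined using a Choi operator $\widetilde f$ on the split systems. One can always take $X$ to be $A$, regarded as an $\I,A$-bimodule. The normalising factors $n_X$ of that paper are then trivial, since $mm^\dagger=1$, and $\widetilde f$ is the transpose of $\ch f$. So the definitions below agree with those given there.
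\end{remark}

\section{Relations, $G$-graphs and orthogonality}

\subsection{Covariant quantum relations}

\begin{definition}
A \emph{quantum relation} $p:A\to B$ is a morphism whose Choi operator is a projection. We write $p\leq q$ if $\ch p\leq\ch q$. The \emph{complement} of $p$ is the relation $p^\perp:=J-p$, with Choi operator $1-\ch p$. The \emph{underlying relation} $\R(f)$ of a CP morphism $f$ is the relation with Choi operator $s(\ch f\,)$; it exists by Lemma~\ref{lem:choi}(1).
\end{definition}

\noindent
We will only ever compare relations by means of orthogonality.

\begin{lemma}\label{lem:orth}
\begin{enumerate}
\item If $a,b:A\to B$ are CP then $\ip ab\geq0$, and
\[
a\perp b\quad\Leftrightarrow\quad \ch a\,\ch b=0\quad\Leftrightarrow\quad\R(a)\leq\R(b)^\perp.
\]
In particular, $a\perp b$ iff $\R(a)\perp b$.
\item If $\ip qx\geq0$ for all CP $q:A\to B$, then $x:A\to B$ is CP.
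\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:choi}(1), these are statements about a finite-dimensional $C^*$-algebra with a faithful positive trace. For the first, $\ip ab=\Tr(y^\dagger y)$ with $y=\ch a^{1/2}\,\ch b^{1/2}$, and $y=0$ iff the supports are orthogonal. For the second, write $\ch x=y+iz$ with $y,z$ self-adjoint. Taking $\ch q$ to be a spectral projection of $z$ shows that $z=0$, and taking it to be a spectral projection of $y$ shows that $y\geq0$.
\end{proof}

\noindent
The following lemma expresses the familiar fact that a channel cannot make two inputs perfectly distinguishable unless they already were.

\begin{lemma}\label{lem:data}
Let $a,b:S\to A$ be CP and let $f:A\to B$ be a channel. If $fa\perp fb$, then $a\perp b$.
\end{lemma}
\begin{proof}
Let $p:=\R(fa)$, so that $p^\perp\perp fa$ and $p\perp fb$. By~\eqref{eq:move}, $f^\dagger p^\perp\perp a$ and $f^\dagger p\perp b$. Since $f^\dagger u_B=u_A$, the CP morphisms $f^\dagger p^\perp$ and $f^\dagger p$ add up to $f^\dagger J=J$. Hence
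\[
\ch a\,\ch b=\ch a\,\Big(\ch{f^\dagger p^\perp}+\ch{f^\dagger p}\Big)\,\ch b=0.\qedhere
\]
\end{proof}

\subsection{Confusability $G$-graphs}

The identity $1_A$ is a relation, since $m^\dagger m$ is a projection. In this role we call it the \emph{discrete graph} $\Delta_A$. Its complement is
\[
\Delta_A^\perp=J-1_A.
\]

\begin{definition}
A \emph{confusability graph} on $A$ is a relation $\Gamma:A\to A$ with $\Gamma^\dagger=\Gamma$ and $\Delta_A\leq\Gamma$. The \emph{confusability graph of a channel} $f:A\to B$ is $\Gamma_f:=\R(f^\dagger f)$. A channel $E:A\to A'$ is a \emph{homomorphism} $(A,\Gamma)\to(A',\Gamma')$ if $\R(E^\dagger\Gamma'E)\leq\Gamma$.
\end{definition}

\begin{proposition}\label{prop:discrete}
For every channel $f:A\to B$, the relation $\Gamma_f$ is a confusability graph, and
\[
\Gamma_f=\Delta_A\quad\Leftrightarrow\quad f^\dagger f\perp\Delta_A^\perp\quad\Leftrightarrow\quad f\perp f\Delta_A^\perp.
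\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:choi}(2), $\R$ commutes with the dagger, so $\Gamma_f^\dagger=\Gamma_f$. From $f^\dagger f\perp\Gamma_f^\perp$ we get $f\perp f\Gamma_f^\perp$. Lemma~\ref{lem:data} then gives $1_A\perp\Gamma_f^\perp$, that is, $\Delta_A\leq\Gamma_f$. The reverse inequality is equivalent to $f^\dagger f\perp\Delta_A^\perp$ by Lemma~\ref{lem:orth}(1), and the last equivalence is~\eqref{eq:move}.
\end{proof}

\begin{remark}
One can also define $\Gamma_f$ and homomorphisms using the composition $(q,p)\mapsto\R(qp)$ of relations, as in the introduction of~\cite{Verdon}. The result is the same, because $\R(ba)=\R(\R(b)\R(a))$ for CP $a,b$. Indeed, for CP $c$, the condition $c\perp ba$ is equivalent both to $b^\dagger c\perp a$ and to $ca^\dagger\perp b$. It is thus unchanged when we replace $a$ by $\R(a)$ and then $b$ by $\R(b)$, and a relation is determined by the relations orthogonal to it.
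\end{remark}

\section{Reversing a covariant channel}\label{sec:rev}

A channel $f:A\to B$ is \emph{reversible} if $gf=1_A$ for some channel $g:B\to A$. We first note that the identity can be recognised by a single inner product (compare~\cite[Lem.~4.3]{Verdon}).

\begin{lemma}\label{lem:id}
If $k:A\to A$ is a channel and $k\perp\Delta_A^\perp$, then $k=1_A$.
\end{lemma}
\begin{proof}
The hypothesis says that $\ch k=m^\dagger m\,\ch k$. Precomposing with $1\otimes u$, we get $(1\otimes k)m^\dagger=m^\dagger y$ for some $y\in\End(A)$. Applying $u^\dagger\otimes1$ gives $k=y$. Applying $1\otimes u^\dagger$ instead, and using $u^\dagger k=u^\dagger$, gives $1_A=y$.
\end{proof}

\begin{theorem}\label{thm:rev}
A channel $f:A\to B$ is reversible if and only if $\Gamma_f=\Delta_A$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:discrete}, we must show that $f$ is reversible iff $f\perp f\Delta_A^\perp$.

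If $g$ is a channel with $gf=1_A$, then $gf\perp gf\Delta_A^\perp$. So $f\perp f\Delta_A^\perp$ by Lemma~\ref{lem:data}.

Conversely, suppose that $f\perp f\Delta_A^\perp$. Let $H:=m_B(fu_A\otimes1_B)\in\End(B)$, so that $Hu_B=fu_A$. By~\eqref{eq:examples}, the CP morphism $fJ=fu_Au_A^\dagger$ has Choi operator $1_A\otimes H$; compressing this by $u_A\otimes1_B$ shows that $H\geq0$. The Choi operator of $f\Delta_A^\perp=fJ-f$ is $1_A\otimes H-\ch f$, so by Lemma~\ref{lem:orth}(1) our hypothesis reads
\begin{equation}\label{eq:key}
(1_A\otimes H)\,\ch f=\ch f^{\,2}.
\end{equation}
Choose a polynomial $w$ with $w(\lambda)=1/\lambda$ at all nonzero eigenvalues of $H$ and of $\ch f$. Then $w(H)H=s(H)$, and by iterating~\eqref{eq:key},
\[
(1_A\otimes w(H))\,\ch f=w(\ch f\,)\,\ch f=s(\ch f\,).
\]
We define
\[
r:=w(H)f+d_A^{-1}(1_B-s(H))J\;:\;A\to B,
\]
and claim that $g:=r^\dagger$ is a channel which reverses $f$.

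By associativity, $Hm_B=m_B(H\otimes1_B)$. The same equation holds for any polynomial $t$ in $H$, so~\eqref{eq:choi} gives $\ch{ta}=(1_A\otimes t)\,\ch a$ for all $a:A\to B$. Therefore
\begin{align*}
\ch r&=s(\ch f\,)+d_A^{-1}\,1_A\otimes(1_B-s(H))\;\geq\;s(\ch f\,),\\
ru_A&=w(H)Hu_B+(1_B-s(H))u_B=u_B.
\end{align*}
These two lines show that $g$ is a channel. The second also gives $r\Delta_A^\perp=J-r$, whence by the first
\[
0\leq\ip{gf}{\Delta_A^\perp}=\ip{f}{J-r}=\Tr\big(\ch f\,(1-\ch r\,)\big)\leq\Tr\big(\ch f\,(1-s(\ch f\,))\big)=0.
\]
So $gf=1_A$ by Lemma~\ref{lem:id}.
\end{proof}

\section{Source-channel coding with symmetry}\label{sec:scc}

We now assume that $\T$ is unitarily braided.

\begin{definition}
Fix channels $C:S\to O_A\boxtimes O_B$ (the \emph{source}) and $N:A\to B$. A \emph{zero-error source-channel coding scheme} is a pair of channels $E:O_A\to A$ (the \emph{encoder}) and $D:B\boxtimes O_B\to S$ (the \emph{decoder}) such that
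\[
D\,(NE\otimes1_{O_B})\,C=1_S.
\]
\end{definition}

\noindent
Here the sender holds $O_A$, and the receiver holds the side information $O_B$. The inputs which the sender must keep apart are described by the morphism
\[
P_C:=\Tr_{O_B}\big(C\,\Delta_S^\perp\,C^\dagger\big)\in\End(O_A).
\]
For every $Q\in\End(O_A)$, cyclicity of the trace gives
\begin{equation}\label{eq:source}
\ip{Q}{P_C}=\Tr\big((Q^\dagger\otimes1)\,C\Delta_S^\perp C^\dagger\big)=\ip{C^\dagger(Q\otimes1)C}{\Delta_S^\perp}.
\end{equation}
The right-hand side is nonnegative when $Q$ is CP, so $P_C$ is CP by Lemma~\ref{lem:orth}(2).

\begin{definition}
The \emph{confusability graph of the source} $C$ is the relation $\Gamma^{\mathrm{src}}_C:=\R(P_C)^\perp$ on $O_A$.
\end{definition}

\begin{remark}
This is the graph of~\cite[Def.~5.2]{Verdon}. The positive element used there is obtained by drawing the right-hand side of~\eqref{eq:source} in terms of a dilation of $C$ and removing the Choi operator of $Q$; it is thus the Choi operator of $P_C$. In either description, the graph is the largest relation $Q$ for which $\R(C^\dagger(Q\otimes1)C)\leq\Delta_S$.

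The relation $\Gamma^{\mathrm{src}}_C$ is symmetric, since $P_C^\dagger=P_C$. Putting $Q=1$ in~\eqref{eq:source}, we see from Proposition~\ref{prop:discrete} and Theorem~\ref{thm:rev} that it contains $\Delta_{O_A}$ iff $C$ is reversible. Reversibility of $C$ is a standing assumption in~\cite[\S5]{Verdon}. The proof below does not need it: without it, both conditions in the theorem fail.
\end{remark}

\begin{theorem}\label{thm:scc}
A channel $E:O_A\to A$ is the encoder of a zero-error source-channel coding scheme for $C$ and $N$ if and only if it is a homomorphism $(O_A,\Gamma^{\mathrm{src}}_C)\to(A,\Gamma_N)$, that is, $\R(E^\dagger\Gamma_NE)\leq\Gamma^{\mathrm{src}}_C$.
\end{theorem}
\begin{proof}
A decoder exists precisely when the channel $F:=(NE\otimes1)C$ is reversible. We have $F^\dagger F=C^\dagger(E^\dagger N^\dagger NE\otimes1)C$, so
\begin{align*}
F\text{ is reversible}\quad
&\Leftrightarrow\quad F^\dagger F\perp\Delta_S^\perp&&\text{by Thm.~\ref{thm:rev} and Prop.~\ref{prop:discrete}}\\
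&\Leftrightarrow\quad E^\dagger N^\dagger NE\perp P_C&&\text{by~\eqref{eq:source}}\\
&\Leftrightarrow\quad N^\dagger N\perp EP_CE^\dagger&&\text{by~\eqref{eq:move}}\\
&\Leftrightarrow\quad \Gamma_N\perp EP_CE^\dagger&&\text{by Lemma~\ref{lem:orth}(1)}\\
&\Leftrightarrow\quad E^\dagger\Gamma_NE\perp P_C&&\text{by~\eqref{eq:move}}\\
&\Leftrightarrow\quad \R(E^\dagger\Gamma_NE)\leq\Gamma^{\mathrm{src}}_C&&\text{by Lemma~\ref{lem:orth}(1).}\qedhere
\end{align*}
\end{proof}

\appendix
\section{Appendix: properties of Choi operators}\label{app}

We prove Lemma~\ref{lem:choi} directly from the definitions. Put $\alpha_f:=(1_A\otimes f)m_A^\dagger$, so that $\ch f=(1_A\otimes m_B)(\alpha_f\otimes1_B)$. The Frobenius and unit laws give
\begin{equation}\label{eq:bend}
(m\otimes1)(1\otimes\eta)=m^\dagger=(1\otimes m)(\eta\otimes1),\qquad
(1\otimes\eta^\dagger)(m^\dagger\otimes1)=m=(\eta^\dagger\otimes1)(1\otimes m^\dagger).
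\end{equation}
We take transposes with respect to the self-dualities of the systems, so that $t:B\to A$ has transpose $t^*=(\eta_A^\dagger\otimes1_B)(1_A\otimes t\otimes1_B)(1_A\otimes\eta_B)$.

\paragraph{The inner product.}
By~\eqref{eq:bend}, the left and right partial traces of $m^\dagger m$ both equal $mm^\dagger=1$. Now $\ch f^{\,\dagger}\,\ch g=(\alpha_f^\dagger\otimes1)(1\otimes m_B^\dagger m_B)(\alpha_g\otimes1)$. Tracing out the right factor, and then the left, we obtain
\[
\Tr(\ch f^{\,\dagger}\,\ch g)=\Tr(\alpha_f^\dagger\alpha_g)=\Tr\big((1\otimes f^\dagger g)\,m_A^\dagger m_A\big)=\Tr(f^\dagger g).
\]
In particular $f\mapsto\ch f$ is injective.

\paragraph{The image.}
By associativity and coassociativity, $\ch f\,\ch g$ is the Choi operator of $m_B(f\otimes g)m_A^\dagger$. Substituting $m_A=(1\otimes\eta_A^\dagger)(m_A^\dagger\otimes1)$ and $m_B^\dagger=(1\otimes m_B)(\eta_B\otimes1)$ into
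\[
\ch f^{\,\dagger}=(m_A\otimes1)(1\otimes f^\dagger\otimes1)(1\otimes m_B^\dagger)
\]
shows that $\ch f^{\,\dagger}$ is the Choi operator of $(f^\dagger)^*$. Since also $\ch J=1$, this proves~(1).

\paragraph{Daggers.}
By~\eqref{eq:bend}, $m^*=(\eta^\dagger\otimes1\otimes1)\big(1\otimes(m^\dagger\otimes1)\eta\big)$. As $(m^\dagger\otimes1)\eta=(1\otimes m^\dagger)\eta$, the snake equation gives $m^*=m^\dagger$, and hence $(m^\dagger)^*=m$. Transposing~\eqref{eq:choi} therefore gives $(\ch f\,)^*=\ch{f^*}$. If $f$ is CP then $\ch f$ is self-adjoint, so $f=(f^\dagger)^*$ by the previous paragraph. Thus $f^\dagger=f^*$ and $\ch{f^\dagger}=(\ch f\,)^*\geq0$.

\paragraph{Composites.}
Let $f:A\to B$ and $g:B\to Z$ be CP. The positive operators $\ch f\otimes1_Z$ and $1_A\otimes\ch g$ commute, because by the Frobenius law their product in either order is
\[
M:=\big(1_{A\otimes B}\otimes m_Z(g\otimes1_Z)\big)\,(1_A\otimes m_B^\dagger m_B\otimes1_Z)\,(\alpha_f\otimes1_{B\otimes Z}).
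\]
So $M\geq0$. With $V:=1_A\otimes u_B\otimes1_Z$, the unit law gives $\ch{gf}=V^\dagger MV\geq0$. This proves~(2).

\paragraph{Tensor products.}
Let $f:A\to B$ and $g:O\to O'$ be CP. By naturality of the braiding, the Choi operator of $f\otimes g:A\boxtimes O\to B\boxtimes O'$ is
\[
(1_{A\otimes O}\otimes m_B\otimes m_{O'})\,(1_A\otimes\sigma_{O,B}^{-1}\otimes\sigma_{O',B}\otimes1_{O'})\,(\alpha_f\otimes\alpha_g\otimes1_{B\otimes O'}).
\]
This equals $U^\dagger(\ch f\otimes\ch g)U$, where $U:=1_A\otimes\sigma_{O,B}\otimes1_{O'}$. Indeed, move the crossing in $U$ past $\alpha_g$ and the crossing in $U^\dagger$ past $m_B$, using
\begin{align*}
(1_B\otimes\alpha_g)\,\sigma_{O,B}&=(\sigma_{O,B}\otimes1_{O'})(1_O\otimes\sigma_{O',B})(\alpha_g\otimes1_B),\\
\sigma_{O,B}^{-1}\,(m_B\otimes1_O)&=(1_O\otimes m_B)(\sigma_{O,B}^{-1}\otimes1_B)(1_B\otimes\sigma_{O,B}^{-1}).
\end{align*}
The two middle crossings cancel, and the expression above remains. Hence $\ch{f\otimes g}\geq0$, which proves~(3).\qed

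\end{document}
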